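# Queues and ladders: a short proof of Welch's theorem on $G_{\delta\sigma}$ games and generalized computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Welch proved that three sets are recursively isomorphic: the halting problem for infinite time Turing machines with eventual-jump feedback, the complete $\Game\Sigma^0_3$ set, and the $\Sigma_1$-theory of $L_{\eta_0}$. We give a short, self-contained proof. A recursive move-to-top algorithm solves $\Sigma^0_3$ games, and a combinatorial property of the liminf rule turns computations into $\Sigma^0_3$ games. Neither translation uses constructibility or models of set theory.

## 1. The theorem

We use the machines of [W15, §3.3], a version of Lubarsky's feedback machines [L]. A *call* $q=(e,x)$ consists of an infinite time Turing machine program and a real input. A program may *query* any call that it has written on its tape.

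The *eventual jump* $\mathrm{eJ}$ is the least partial function on calls with the following property. If $q$, run with oracle $\mathrm{eJ}$, makes only queries in $\operatorname{dom}\mathrm{eJ}$, then $\mathrm{eJ}(q)$ is $1$ if its output eventually settles, and $0$ otherwise. Calls in $\operatorname{dom}\mathrm{eJ}$ are *convergent*, and the others are *divergent*. The inductive definition gives each convergent call a *rank*, greater than the ranks of its queries. Put
$$H^{\mathrm{eJ}}=\{(e,m)\in\omega^2:\mathrm{eJ}(e,m)=1\}.$$

A relation $P$ on integers and reals is $\Game\Sigma^0_3$ if, for some $\Sigma^0_3$ set $A$, $P(x)$ holds exactly when player I has a winning strategy in the game with payoff $A_x$.

For monotone $\Phi:\mathcal P(\omega)\to\mathcal P(\omega)$, put $\Phi^\alpha=\bigcup_{\xi<\alpha}\Phi(\Phi^\xi)$ and $\Phi^\infty=\bigcup_\alpha\Phi^\alpha$. The closure ordinal of $\Phi$ is the least $\alpha$ with $\Phi^\alpha=\Phi^\infty$. Let $\eta_0$ be the supremum of the closure ordinals of those $\Phi$ for which "$n\in\Phi(X)$" is $\Game\Sigma^0_3$.

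**Theorem** (Welch [W15]).

**(a)** $H^{\mathrm{eJ}}$, the $\Sigma_1$-theory of $(L_{\eta_0},\in)$, and the complete $\Game\Sigma^0_3$ set of integers are recursively isomorphic.

**(b)** The sets of integers recursive in $\mathrm{eJ}$ are exactly those in $L_{\eta_0}$.

**(c)** If I wins a $\Sigma^0_3(x)$ game, he has a winning strategy recursive in $\mathrm{eJ}$, uniformly in $x$ and an index for the game.

**(d)** $\eta_0$ is the supremum of the running times of convergent calls on integer inputs.

Parts (a) and (b) are the main theorem of [W15], and (c) and (d) are companion results proved there. In (d), a run is timed until it closes its first loop (§2), with or without the time spent in subcomputations.

### Previous proofs

The proof in [W15] builds on [W11]. It passes through the least ordinal $\beta_0$ that carries an infinite nesting of pairs $L_\zeta\prec_{\Sigma_2}L_s$ in an ill-founded model. It carries out Davis's determinacy proof [D] along such a nesting, and uses a Friedman-style game [F] on models of $V=L$ for the converse. It then matches the depth of subcomputations with the depth of nestings.

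Hachtman [Ha] gave a more constructive account of the determinacy step, using $\Pi^1_2$ monotone induction. Welch's recent treatment [W26], in a Kleene-style formulation of the machines, simplifies the identification of the ordinal. It still uses nestings, the Friedman-style game, uniform $\Sigma_2$-Skolem functions for the $J$-hierarchy, and a machine that writes the theories of the levels of $L$.

### What is new

The proof is new. It replaces that apparatus by two direct translations.

* **From games to machines (§3).** One recursive procedure, with a three-step loop, solves all $\Sigma^0_3$ games. Its correctness proof also yields Davis's theorem, part (c), and number selection.
* **From machines to games (§§4–5).** The stages of a liminf computation carry canonical, coherent cofinal sets. From these, an ordinary Turing machine finds a descending sequence in an ill-founded imitation of a run.

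The constructible hierarchy enters only in §6, through $\Sigma_1$-replacement. The background assumed is routine programming of infinite time machines [HL], elementary facts about admissible sets [B], and Myhill's isomorphism theorem. Welch's separate results on $\beta_0$ are neither used nor reproved.

Some ingredients have precedents. The rankings in §3 are the signatures, or progress measures, of parity games [EJ, J, GW], and the queue is a transfinite latest appearance record [GH]. The idea that I should hunt for a descending sequence in II's structure comes from [F, W11]. Lemma 3(b) is the closing-off argument of [HL], and Lemma 6 adapts Lubarsky's method for writing down looping times [L, §4]. For Lemma 8, compare [HK].

## 2. Iterations and programs

Reals are subsets of $\omega$, and they code countable objects as usual. Bit $i$ is *on* in $x$ if $i\in x$. The *iteration* of a partial map $F$ from $x$ is
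$$x_0=x,\qquad x_{\alpha+1}=F(x_\alpha),\qquad x_\lambda=\liminf_{\alpha<\lambda}x_\alpha .$$
It is *total* if it is defined at all ordinals. Stage $b$ *closes the loop* $[a,b]$ if $a<b$ and $x_a=x_b\subseteq x_c$ for all $c\in[a,b]$.

We recall the looping argument of [HL]. A loop repeats forever, because at a limit of repetitions the value is the intersection over the loop, which is $x_a$. An iteration defined below $\omega_1$ closes a loop at a countable stage. Indeed, for club many $\alpha<\omega_1$, each bit is either on from some stage below $\alpha$ up to $\omega_1$, or off cofinally in both $\alpha$ and $\omega_1$. Any two such $\alpha$ bound a loop.

For a total iteration, let $F^\infty(x)$ be the set of bits that are eventually always on. This is the value at the ends of every loop. All occurrences of this value have the same future, so *the first loop closes at the second occurrence of $F^\infty(x)$*.

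The run of a call is the iteration of its one-step map on configurations. This map is undefined only at divergent queries, and a halted machine idles. To make the whole configuration obey the liminf rule, add two bits that are on alternately. Both are off exactly at limit stages, and then the head and state are read as having their prescribed limit values.

A partial function is *computable* if some program halts with its value on its domain and is divergent elsewhere. A set is *semidecidable* if it is the domain of a computable function. For the ordinary notion we say *Turing computable*. We use three programming facts, all uniform in indices.

**(P1) Routine programming** [HL]. Machines can evaluate arithmetical operations, decide well-foundedness, compute a code for $L_\alpha$ from a code for $\alpha$, and run countably many subroutines in turn. Parameters can be substituted into programs, and the recursion theorem holds. We call subroutines through queries, one for each output bit, so that they have smaller rank than their caller.

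**(P2) Limits.** If $F$ is computable, so is $F^\infty$, with domain the set of $x$ whose iteration is total. To find bit $i$, query the program that performs the iteration in a register and changes its output in each round in which $i$ is off. That program recognizes limits of rounds by a flag that it flashes once per round, and then clears its scratch space.

**(P3) Look-ahead.** Given a total iteration of a computable map and a computable test on its values, we can decide whether some value passes the test, and find the first that does. Modify the map to fix the values that pass, and apply (P2).

The query in (P2) also reads off the bits of a settled output, and a program can diverge at will by querying itself. So using settled output instead of halting output, as [W15] does, gives the same partial functions. Also, $H^{\mathrm{eJ}}$ is semidecidable, and every semidecidable set of integers is one-one reducible to it. The same holds for the set of convergent calls $(e,m)$, so either set can serve as the halting problem.

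## 3. Solving games

Let $V=\omega^{<\omega}$ be the set of positions. Games on recursive subtrees, such as $2^{<\omega}$, are included by making the first player to leave the tree lose.

A $\Sigma^0_3(x)$ payoff has the form $\{y:\exists n\,\exists^\infty k\ R(n,y{\restriction}k)\}$, with $R$ Turing computable from $x$. Give a position $v$ the *colour* $n$, where $n<|v|$ is least with $R(n,v)$. If there is no such $n$, give it colour $|v|$. Then

> I wins a play if and only if some colour occurs infinitely often in it.

A *ranking* is a strict prewellorder $\prec$ of $V$. We write $\sim$ for its ties, and $\preceq$ for "$\prec$ or $\sim$".

A *plan* is a set $E$ of moves $v\to v'$. For each $v$ in its domain it contains one move from $v$ if it is I's turn, and all moves from $v$ if it is II's turn. It is *good for* $\prec$ if:

* **(G1)** for each move $v\to v'$ in $E$, either $v\prec v'$, or else $v\sim v'$ and $v'\in\operatorname{dom}E$;
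* **(G2)** I wins every infinite $E$-path that stays in one $\sim$-class.

### The procedure $\mathrm{Solve}(n,\prec)$

The colouring and a set $U\subseteq V$ are parameters. The procedure keeps a binary relation $Q$ on $V$, the *queue*, which is initially empty. One round is as follows.

1. Break the ties of $\prec$ by $Q$: put $u\prec'v$ if $u\prec v$, or if $u\sim v$ and $u\,Q\,v$.
2. Look for a position $v\notin U$ of colour $n$ from which I can force the next position to be $\succeq'v$. If there is one, take the first, and let $D$ be the first plan with domain $\{v\}$ that does this. Otherwise let $D=\mathrm{Solve}(n+1,\prec')$.
3. *Raise* the positions in $\operatorname{dom}D$ to the top of the queue: the new $Q$ holds of $(u,v)$ if and only if $u\notin\operatorname{dom}D$ and either $v\in\operatorname{dom}D$ or $u\,Q\,v$.

Iterate this round to obtain $Q^\infty$. Then iterate again, starting from $Q^\infty$, and collect a plan $E$: when a position is raised for the first time in this second pass, copy its moves from $D$ into $E$. Return the final $E$.

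By (P2), used twice, and the recursion theorem, this is a program.

**Lemma 1.** *Let $\prec$ be a ranking.*

*(a) If $\mathrm{Solve}(n,\prec)$ converges, it returns a nonempty plan that is good for $\prec$ and whose domain misses $U$.*

*(b) If it diverges, there is a ranking ${\prec'}\supseteq{\prec}$ such that $\mathrm{Solve}(n+1,\prec')$ diverges, and from each $v\notin U$ of colour $n$, II can force the next position to be $\prec'v$.*

*Proof.* Write $Q_\alpha$, $\prec_\alpha$, $D_\alpha$ for $Q$, $\prec'$, $D$ in round $\alpha$ of the first pass. Put
$$t_\alpha(v)=\sup\{\xi+1:\xi<\alpha,\ v\in\operatorname{dom}D_\xi\}.$$
By induction,
$$u\,Q_\alpha\,v\iff t_\alpha(u)<t_\alpha(v).$$
The successor case is step 3. At a limit, if $u$ was raised cofinally often, both sides fail. Otherwise $t_\xi(u)$ is eventually constant, and the equivalence persists because $t_\xi(v)$ is nondecreasing and continuous in $\xi$. Thus each $\prec_\alpha$ is a ranking.

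The second pass only repeats rounds of the first. So the procedure can diverge only by making a divergent call in step 2 of the first pass. This gives (b).

We prove (a) by induction on the rank of the call. Each $D_\alpha$ is then a nonempty plan whose domain misses $U$, so the same holds for $E$. Also, every move $v\to v'$ in $D_\alpha$ satisfies $v\preceq_\alpha v'$.

Let $\lambda$ be the stage reached after $\omega$ repetitions of a loop. Then $Q_\lambda=Q^\infty$, so the second pass consists of the rounds $\alpha\ge\lambda$. The positions in $\operatorname{dom}E$ are those raised during the loop. Hence
$$v\in\operatorname{dom}E\iff t_\alpha(v)\ge\lambda\qquad\text{for all }\alpha\ge\lambda. \tag{1}$$
For $v\in\operatorname{dom}E$, let $\alpha(v)$ be the first round $\ge\lambda$ that raises $v$. Then $E$ agrees with $D_{\alpha(v)}$ at $v$, and $t_{\alpha(v)}(v)=\lambda$.

*(G1).* Let $v\to v'$ be in $E$, and let $\alpha=\alpha(v)$. Since $v\preceq_\alpha v'$, either $v\prec v'$, or else $v\sim v'$ and $t_\alpha(v')\ge\lambda$. Now apply (1).

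*(G2).* Take an infinite $E$-path in one $\sim$-class. If colour $n$ occurs infinitely often, I wins. Otherwise pass to a tail without colour $n$. Let $v\to v'$ be a move in this tail, and let $\alpha=\alpha(v)$. Then $D_\alpha$ came from the recursive call, so it is good for $\prec_\alpha$. There are two cases.

* If $t_\alpha(v')>\lambda$, then $v'$ was raised during $[\lambda,\alpha)$, so $\alpha(v')<\alpha$.
* If $t_\alpha(v')=\lambda$, then $v\sim_\alpha v'$. So $v'\in\operatorname{dom}D_\alpha$ and $\alpha(v')=\alpha$.

Thus $\alpha(v)$ is eventually a constant $\alpha$ along the path. From then on the path is a $D_\alpha$-path in one $\sim_\alpha$-class, so I wins it. ∎

**Proposition 2.** *There is a program that takes a colouring and a set $S$ of positions, and does one of two things. Either it returns a position in $S$ and a winning strategy for I from that position, or it diverges and II has a winning strategy from every position in $S$.*

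*Proof.* Call a plan $W$ *winning* if all its moves end in $\operatorname{dom}W$ and I wins all infinite $W$-paths. Start with $W=\varnothing$. While $U=\operatorname{dom}W$ misses $S$, replace $W$ by $W\cup\mathrm{Solve}(0,\prec_0)$, where $u\prec_0v$ means that $u\notin U$ and $v\in U$.

By Lemma 1(a), $W$ grows strictly and remains winning. It also remains winning at limits, since a path stays in the plan in which it starts. So unless some call diverges, we reach a winning plan whose domain meets $S$.

Suppose that a call $\mathrm{Solve}(0,\prec_0)$ diverges. Repeated use of Lemma 1(b) gives rankings ${\prec_0}\subseteq{\prec_1}\subseteq\cdots$ such that, from each $v\notin U$ of colour $m$, II can force the next position $v'$ to satisfy $v'\prec_{m+1}v$. Such a move also has $v'\preceq_kv$ for all $k\le m+1$. Taking $k=0$ shows that $v'\notin U$. So II can play in this way forever from any position in $S$.

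If $n$ were the least colour occurring infinitely often in such a play, the play would eventually be $\prec_{n+1}$-nonincreasing, and would decrease infinitely often. This is impossible, so II wins. ∎

Taking $S$ to contain only the empty position proves part (c) of the Theorem. It also shows that every $\Game\Sigma^0_3$ relation is semidecidable.

## 4. Ladders

Consider a sequence of reals $(x_b)$ indexed by any linear order. Call the indices *stages*, and identify a stage with the set of its predecessors. For an initial segment $I$, consider these conditions on a stage $d\in I$:

* $\mathsf{off}_i$: bit $i$ is off at $d$;
* $\mathsf{on}_i$: bit $i$ is on at every stage $\ge d$ in $I$;
* $\mathsf{last}$: $d$ is the greatest stage in $I$.

A nonempty finite word $w$ in these conditions describes a walk upward through $I$. Go to the least stage satisfying the first letter, then to the least later stage satisfying the second letter, and so on. If all these stages exist, let $I[w]\in I$ be the final one.

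A stage $b$ *has a ladder* if for every $c<b$ there is a word $w$ with $b[w]\ge c$. Let $T_I$ be the tree of all finite sequences $(w_1,\dots,w_k)$, including the empty one, for which $I[w_1][w_2]\cdots[w_k]$ is defined. This tree is well-founded if $I$ is well-ordered. The *table* of the sequence lists, for each stage $b$ and word $w$, whether $b[w]$ is defined and what it is.

**Lemma 3.**

*(a) If $J\subseteq I$ are initial segments and $I[w]\in J$, then $J[w]=I[w]$.*

*(b) In an iteration, every stage that does not close a loop has a ladder.*

*(c) Suppose the order is countable and ill-founded, and every stage other than a last one has a ladder. Let $J$ be its largest well-ordered initial segment. Then some infinite descending sequence of stages is Turing computable from $T_J$ and the table.*

*Proof.* (a) Suppose that $d\in J$ satisfies a condition in $I$. By inspection, each $c\le d$ then satisfies that condition in $I$ if and only if it does so in $J$. The walk in $I$ goes upward and ends in $J$, so the two walks agree step by step.

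(b) Stage $0$ is trivial, and for a successor stage use $\mathsf{last}$. Let $b$ be a limit. Take an infinite word made up of the letters $\mathsf{on}_i$ for $i\in x_b$ and $\mathsf{off}_i$ for $i\notin x_b$, each occurring infinitely often. Each of these conditions holds cofinally in $b$, so the walk continues forever. Let $a\le b$ be its supremum.

Each bit in $x_b$ is on from some stage below $a$ through $b$. Each other bit is off cofinally in $a$. So $x_a=x_b\subseteq x_c$ for all $c\in[a,b]$. Since $b$ closes no loop, $a=b$.

(c) Let $b\notin J$ be a stage that is not last. We show how to find a smaller such stage.

The complement of $J$ has no least element and $b$ has a ladder, so some $b[w]$ lies outside $J$. Repeating this shows that $T_b$ has an infinite branch. Since $T_J$ has none, we can search until we find
$$(w_1,\dots,w_k)\in T_b\setminus T_J .$$
Then $b[w_1]\notin J$. Otherwise (a) would give $J[w_1]=b[w_1]$, and the sequence would belong to $T_J$. So $b[w_1]$ is the required stage. ∎

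## 5. Convergence as a game

The *value* of a call $q$ is $\mathrm{eJ}(q)$ if $q$ converges, and $\bot$ otherwise. Its *record* is its run up to and including the first stage that closes a loop or makes a divergent query. By §2, records are countable. Let $\mathcal C(q)$ be the least set of calls that contains $q$ and all queries in the records of its members. This set is countable.

A *pseudo-record* of $q$ is a countable linear order with first and last stages, in which every stage but the last has an immediate successor. It carries a configuration at each stage, and an *alleged answer* in $\{0,1,\bot\}$ at each query. We require the following.

1. The first configuration is that of $q$. Successor configurations follow by the program and the alleged answers. All other configurations obey the liminf rule.
2. A stage is last if and only if it closes a loop or has alleged answer $\bot$.
3. Every stage but the last has a ladder.

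Its *value* is $\bot$ if the last stage has alleged answer $\bot$. Otherwise its value is $1$ if the output is constant on the final loop, and $0$ if not.

A *dossier* is a real that codes a countable family of pseudo-records, together with their tables, and has this closure property: whenever a member alleges the answer $a$ to a query $r$, some member is a pseudo-record of $r$ with value $a$.

Being a dossier is an arithmetical property. By Lemma 3(b), the records of the calls in $\mathcal C(q)$ form a dossier, the *honest dossier* of $q$. All its orders are well-founded and all its values are correct, even if $q$ diverges.

**Lemma 4.** *For each convergent $q$ there is a real $z$ with the following property. If a dossier $N$ contains a pseudo-record of $q$ with the wrong value, then some order in $N$ has an infinite descending sequence Turing computable from $z\oplus N$.*

*Proof.* Let $z$ code the trees $T_\beta$ for all stages $\beta$ of the records of all calls in $\mathcal C(q)$. All these calls converge.

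Given $N$, choose $r\in\mathcal C(q)$ of least rank having a pseudo-record in $N$ with the wrong value. Let $J$ be the largest well-ordered initial segment of that pseudo-record, and let $\theta$ be the last stage of the true record of $r$.

By induction, the two agree in configurations and answers at every stage $\alpha\le\theta$ in $J$. Indeed, a query at such a stage belongs to $\mathcal C(q)$ and has smaller rank than $r$. Its alleged answer is the value of one of its pseudo-records in $N$, and so is correct. By requirement 2, such a stage $\alpha$ is last if and only if $\alpha=\theta$.

If $\theta\in J$, the pseudo-record would be the true record and would have the right value. So $J$ has order type some $\beta\le\theta$ and omits the last stage. Hence the order is ill-founded, and $T_J=T_\beta$ is coded in $z$. Apply Lemma 3(c). ∎

**Proposition 5.**

*(a) A relation on integers and reals is semidecidable if and only if it is $\Game\Sigma^0_3$.*

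*(b) If $P(k,x)$ is semidecidable, there is a computable function $s$ with domain $\{x:\exists k\in\omega\ P(k,x)\}$ such that $P(s(x),x)$ holds on that domain.*

*Proof.* (a) One direction was proved in §3. For the other, suppose that $P(x)\iff\mathrm{eJ}(e,x)=1$. The statement

> $N$ is a dossier containing a pseudo-record of $(e,x)$ whose value is not $1$

is arithmetical. Using Skolem functions, write it as $\exists f\in\omega^\omega\ R(x,N,f)$ with $R\in\Pi^0_1$.

Let I play a real $z$ while II plays $(N,f)$. Player I wins if $R(x,N,f)$ fails, or if there are $j,k$ such that the $j$-th Turing machine with oracle $z\oplus N$ computes an infinite descending sequence in the $k$-th order of $N$. For fixed $j,k$ the last condition is $\Pi^0_2$, so the payoff is $\Sigma^0_3$. It remains so on Cantor space if II plays the graph of $f$.

If $P(x)$ holds, I wins by playing the real from Lemma 4. If $P(x)$ fails, II wins by playing the honest dossier and a suitable $f$.

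(b) By (a), there is a game for each $(k,x)$. Place it after the position $\langle k,0\rangle$, and apply Proposition 2 with $S=\{\langle k,0\rangle:k\in\omega\}$. ∎

## 6. The ordinal

An ordinal is *writable* if some program, on input $0$, outputs a well-order of that type. The writable ordinals form a countable ordinal $\tau$.

This $\tau$ is a limit of admissible ordinals. Indeed, from a well-order $y$ we can compute the sum of all well-orders Turing computable from $y$. Its type is at least $\omega_1^y$, which is admissible and exceeds the type of $y$.

A *clock for* $b$ is a total iteration of a computable map, together with a computable test that is first passed at stage $b$. We say that it *rings* at $b$. A clock is presented by two indices and a starting real, which may carry parameters.

**Lemma 6.** *From a clock for $b$ we can compute a well-order of type greater than $b$.*

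*Proof.* Let $(x_\alpha)$ be the clock's iteration. Since $x_b$ differs from all earlier values, no stage $\le b$ closes a loop. By Lemma 3(b) and induction, $T_c$ has rank $c$ for every $c\le b$. So it suffices to compute $T_b$ and take its Kleene–Brouwer order.

Suppose we have a word $w$ and any clock for a stage $c\le b$. Run that clock alongside $(x_\alpha)$, stopping when it rings, and keep a counter of how many letters of $w$ have been dealt with. At each stage $d<c$, decide whether $d$ satisfies the next letter in $c$:

* for $\mathsf{off}_i$, inspect $x_d$;
* for $\mathsf{last}$, see whether the clock rings at the next stage;
* for $\mathsf{on}_i$, use (P3) to see whether bit $i$ is off at some stage from $d$ onward, strictly before the clock rings.

If the letter is satisfied, advance the counter. The counter changes only finitely often, so it is correct at limits. The final letter is dealt with at stage $c[w]$ if that stage exists, and never otherwise.

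Thus, by (P3), we can decide whether $c[w]$ exists, and if it does we have a clock for it. Repeating this $k$ times, starting from $c=b$, decides whether $(w_1,\dots,w_k)\in T_b$. ∎

A *transcript* of a call is a run of that call, indexed by an ordinal and ending at the first stage that closes a loop. Each query in it must come with a transcript of that query, and be answered by the value of that transcript. The value of a transcript is read from its final loop, as before.

This is a definition by $\in$-recursion, so it is $\Delta_1$ in Kripke–Platek set theory. By $\in$-induction, if $q$ has a transcript then $q$ converges, the transcript is unique, and its value is $\mathrm{eJ}(q)$.

**Lemma 7.** *Every convergent call on an integer input has a transcript in some admissible $L_\kappa$ with $\kappa<\tau$.*

*Proof.* We first compute, from any convergent $q$, a well-order $h(q)$ whose type exceeds every stage of every record of a call in $\mathcal C(q)$.

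The last stage $\theta$ of the record of $q$ has a clock: compute the limiting configuration by (P2), and wait for its second occurrence. Lemma 6 gives a well-order of type greater than $\theta$. For each element of this order we can compute the corresponding configuration of $q$, by running $q$ while deleting the predecessors of that element in order, one per step. So we can list the queries of $q$ in type at most $\omega$. Append $h(r)$ to the well-order for each listed query $r$. The recursion theorem gives a program for $h$, and it converges by induction on rank.

Now let $q$ have integer input. Choose an admissible $\kappa<\tau$ above $\omega$ and above the type of $h(q)$. We show by induction on rank that every $r\in\mathcal C(q)\cap L_\kappa$ has a transcript in $L_\kappa$.

Build the transcript stage by stage. A configuration in $L_\kappa$ can only make a query in $L_\kappa$, and by induction that query has its transcript in $L_\kappa$. At a limit stage, $\Sigma_1$-replacement collects the unique earlier segments. Since the record of $r$ is shorter than $\kappa$, the construction finishes inside $L_\kappa$. ∎

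**Lemma 8.** $\eta_0=\tau$.

*Proof.* Let $\Phi$ be a monotone $\Game\Sigma^0_3$ operator, and fix $n\in\Phi^\infty$. If $n\notin Y$, then $\Phi(Y)\not\subseteq Y$, since every set closed under $\Phi$ contains $\Phi^\infty$. So by Proposition 5 we can compute from such a $Y$ an element $s(Y)\in\Phi(Y)\setminus Y$.

Starting from $\varnothing$, iterate the map that adds $s(Y)$ to $Y$ if $n\notin Y$, and fixes $Y$ otherwise. The sets $Y_\alpha$ grow strictly until $n$ appears, say at stage $b$. This is a clock for $b$ with no real parameter, so $b<\tau$ by Lemma 6. By monotonicity and induction, $Y_\alpha\subseteq\Phi^\alpha$. Hence $n\in\Phi^\tau$. This proves $\eta_0\le\tau$.

Conversely, put $(e,n)\in\Phi(X)$ if program $e$ on input $0$ outputs a well-order $<_e$, the integer $n$ is in its field, and $(e,m)\in X$ for all $m<_en$. This operator is monotone and semidecidable, hence $\Game\Sigma^0_3$. If $n$ has position $\alpha$ in $<_e$, then $(e,n)$ first appears in $\Phi^{\alpha+1}$. So the closure ordinal of $\Phi$ is $\tau$. ∎

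## 7. Proof of the Theorem

By Lemma 8 we may replace $\eta_0$ by $\tau$.

**(a)** By Proposition 5(a), $H^{\mathrm{eJ}}$ and the complete $\Game\Sigma^0_3$ set are one-one reducible to each other.

By Lemma 7 and upward persistence of $\Sigma_1$ formulas, $(e,m)\in H^{\mathrm{eJ}}$ if and only if $L_\tau$ satisfies the $\Sigma_1$ sentence "$(e,m)$ has a transcript with value $1$". This is a one-one reduction of $H^{\mathrm{eJ}}$ to the $\Sigma_1$-theory of $L_\tau$.

Conversely, a $\Sigma_1$ sentence $\varphi$ holds in $L_\tau$ if and only if some program outputs a well-order of a type $\alpha$ with $L_\alpha\models\varphi$. By (P1) and Proposition 5(b), this is semidecidable. So the theory is one-one reducible to $H^{\mathrm{eJ}}$. Myhill's theorem now gives the recursive isomorphisms.

**(b)** If $X\subseteq\omega$ has a computable characteristic function, then a single call on input $0$ writes all of $X$. Its transcript lies in $L_\tau$, so $X$ does too. Conversely, if $X\in L_\alpha$ with $\alpha<\tau$, we can compute a code for $L_\alpha$ and read $X$ off from it.

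**(c)** This is Proposition 2.

**(d)** The running time of a call, with or without its subcomputations, is obtained from its transcript by a $\Sigma_1$ recursion using ordinal sums. By Lemma 7 it is less than $\tau$. Conversely, a program that writes a well-order of type $\alpha<\tau$ and then deletes its elements in order runs for at least $\alpha$ steps. ∎
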